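\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathscr P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Multipliers of bounded $s$-variation in UMD spaces]
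{Scalar Multipliers of Bounded $s$-Variation in UMD Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Coifman, Rubio de Francia and Semmes, every scalar sequence of
bounded $2$-variation is a Fourier multiplier on $L^p(\T)$ for $1<p<\infty$.
We show that this does not extend to UMD spaces. For every $s>3/2$ there are an
intermediate UMD space $X$ and a scalar sequence of bounded $s$-variation which
is not a multiplier on $L^p(\T;X)$ for any $p$. In a fixed UMD space, Fourier
projections onto unions of $N$ intervals can have norm $N^{2/3-\eps}$. The main
tool is a renorming which factors Gram matrices through UMD spaces. We also prove
the sharp extrapolation theorem for $\ell^q(L^p)$-decompositions, which solves two
problems of Deng, Lorist and Veraar.
\end{abstract}

\keywords{UMD space, Fourier multipliers, bounded $s$-variation, decompositions,
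restricted isometries, functional calculus}
\subjclass[2020]{Primary: 42A45, Secondary: 46B09, 46B70, 47A60}
\maketitle

\section{Introduction}

Let $X$ be a complex Banach space and $s\in[1,\infty)$. A scalar sequence
$m=(m_\xi)_{\xi\in\Z}$ has \emph{bounded $s$-variation}, written $m\in V^s$, if
\[
\|m\|_{V^s}:=\|m\|_{\ell^\infty}+\sup_{\xi_0<\dots<\xi_l}
\Big(\sum_{j=1}^l|m_{\xi_j}-m_{\xi_{j-1}}|^s\Big)^{1/s}<\infty .
\]
Coifman, Rubio de Francia and Semmes \cite{CRS} proved that such a sequence is a
Fourier multiplier on $L^p(\T)$ if $p\in(1,\infty)$ and
$\frac1s>|\frac12-\frac1p|$. In particular,
\begin{equation}\label{eq:CRS}
\text{every $m\in V^2$ is a Fourier multiplier on $L^p(\T)$ for all $p\in(1,\infty)$.}
\end{equation}
(We quote results in their periodic form, also when they were proved on $\R$.)
The model case is the Fourier projection $D_E$ onto a union $E\subseteq\Z$ of $N$
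intervals, whose symbol satisfies
\begin{equation}\label{eq:varE}
\|\one_E\|_{V^s}\le 3N^{1/s}.
\end{equation}

The Marcinkiewicz multiplier theorem holds for functions with values in any UMD
space, by a result of Bourgain \cite{Bo86}. Di Plinio \cite{DP} recently showed
the same for Carleson's theorem. This raises two questions.
\begin{enumerate}[(i)]
\item\label{it:q1} Does \eqref{eq:CRS} hold on $L^p(\T;X)$ for every UMD space $X$?
\item\label{it:q2} How fast can the norm of $D_E$ on $L^p(\T;X)$ grow with $N$?
\end{enumerate}

Both are tied to the Fourier decompositions of Deng, Lorist and Veraar \cite{DLV},
which we recall in Section \ref{sec:dec}. If $X$ has upper
$\ell^{q_0}(L^p)$-decompositions and lower $\ell^{q_1}(L^p)$-decompositions, then
H\"older's inequality gives
\begin{equation}\label{eq:upper}
\|D_E\|_{\mathcal L(L^p(\T;X))}\le C N^{\frac1{q_0}-\frac1{q_1}}.
\end{equation}
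Half of this exponent is the polynomial growth rate obtained in \cite{DLV} for
strongly Kreiss bounded operators on $X$. The following positive results on
Question \ref{it:q1} are known.
\begin{itemize}
\item If $X$ is a UMD space, then it has decompositions with
$1<q_0\le q_1<\infty$ (see \cite{Bo88} and \cite[Theorem 2.8]{DLV}). Together with
\cite[Lemma 2]{CRS}, this shows that $V^s$ consists of multipliers if
$\frac1s>\frac1{q_0}-\frac1{q_1}$.
\item Suppose that $X$ is \emph{$\theta$-intermediate}, that is, $X=[Y,H]_\theta$
for a UMD space $Y$ and a Hilbert space $H$. Then \eqref{eq:upper} holds for $p=2$
with exponent $1-\theta$ (see \cite[Example 2.13]{DLV}). Multiplier theorems with
$s>1$ in this setting go back to Berkson and Gillespie \cite{BG}. For
$s<\frac2{2-\theta}$ and $p>s$ one can even allow operator-valued symbols
\cite{DLV2}.
\item If Rubio de Francia's square function estimate holds on $L^p(X)$, then all
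$s<2$ are allowed \cite{HP}. See \cite{ALV} for refinements in Banach function
spaces.
\end{itemize}
In the first two cases the range of $s$ shrinks to $\{1\}$ as the geometry of $X$
deteriorates. On the other hand, the scalar counterexamples only give the growth
$N^{|\frac12-\frac1p|}$, which stays below $N^{1/2}$. We are not aware of an earlier
obstruction for scalar symbols in $V^2$.

Our main result gives a negative answer to Question \ref{it:q1}, already for
intermediate UMD spaces, and shows that the growth in Question \ref{it:q2} can
exceed $N^{1/2}$ by a power.

\begin{theorem}\label{thm:intro}
\leavevmode
\begin{enumerate}[(1)]
\item For every $\alpha<\frac23$ there is an intermediate UMD space $X$ such that,
for all large $N$, some union $E$ of at most $N$ intervals satisfies
\[
\|D_E\|_{\mathcal L(L^p(\T;X))}\ge N^{\alpha},\qquad p\in[1,\infty].
\]
\item For every $s>\frac32$ there are an intermediate UMD space $X$ and a scalar
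sequence $m\in V^s$ which is not a Fourier multiplier on $L^p(\T;X)$ for any
$p\in[1,\infty]$.
\end{enumerate}
\end{theorem}

The variation of $m$ is finite on all of $\Z$, and not only uniformly on dyadic
blocks. As a consequence we find an invertible isometry on a UMD space without a
$V^2$-functional calculus (Corollary \ref{cor:isometry}). We do not claim that
$\frac32$ is the exact threshold.

Let us describe the proof. The set $E$ consists of about $N$ intervals of length
roughly $\exp(N^{1/3})$, placed at random. We test $D_E$ against a Gram matrix
$(\langle u_x,v_y\rangle)_{x,y}$ of vectors in a Hilbert space. Each of these
vectors is long, but every average of $N^4$ of them is short. Theorem
\ref{thm:factor} shows that in this situation the Hilbert space can be renormed so
that the individual vectors become almost as short as the entries of the matrix and
the averages permit. The UMD constant of the new norm depends neither on the
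dimension nor on the number of vectors.

Our second result is positive. It answers Problems 5.3 and 5.4 of \cite{DLV}.

\begin{theorem}\label{thm:intro2}
The extrapolation theorem for $\ell^q(L^p)$-decompositions
\cite[Proposition 2.6]{DLV} holds at its endpoint. In particular, for $p\in(1,2]$
and every partition $\cI$ of $\Z$ into intervals,
\[
\Big(\sum_{I\in\cI}\|D_If\|_{L^p(\T)}^{p'}\Big)^{1/p'}\le C_p\|f\|_{L^p(\T)} .
\]
\end{theorem}

The stronger estimate with $\ell^{p'}$ inside the $L^p$-norm is false for $p<2$, by
a result of Cowling and Tao \cite{CT}.

\medskip
Section \ref{sec:dec} treats Fourier decompositions and proves Theorem
\ref{thm:intro2}. Only its notation is needed later. The construction of UMD spaces
is in Section \ref{sec:construction}, and Theorem \ref{thm:intro} is proved in
Section \ref{sec:main}. Section \ref{sec:open} lists open problems, and the appendix
contains two technical estimates.

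\section{Fourier Decompositions}\label{sec:dec}

\subsection{Fourier multiplier theory}
Our general reference for UMD spaces and complex interpolation is \cite{HNVW}. We
write $\T=\R/\Z$ and $e_\xi(t)=\mathrm e^{2\pi i\xi t}$, and denote the $X$-valued
trigonometric polynomials by $\cP(\T;X)$. The \emph{spectrum} of $f$ is the support
of $\widehat f$. For a bounded scalar sequence $m$ and $E\subseteq\Z$ put
\[
T_mf:=\sum_{\xi\in\Z}m_\xi\widehat f(\xi)e_\xi,\qquad D_Ef:=T_{\one_E}f,
\qquad f\in\cP(\T;X).
\]
We call $m$ a \emph{Fourier multiplier on $L^p(\T;X)$} if $T_m$ is bounded on
$\cP(\T;X)$ in the norm of $L^p(\T;X)$.

The \emph{trapezoid over $[a,b]$ with margin $h>0$} is the function
\[
\phi=h^{-1}\one_{[a-h/2,b+h/2]}*\one_{[-h/2,h/2]}
\]
on $\R$. It equals $1$ on $[a,b]$ and vanishes outside $(a-h,b+h)$. By the
Cauchy--Schwarz inequality, its inverse Fourier transform has $L^1(\R)$-norm at most
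$(1+\frac{b-a}h)^{1/2}$. Periodizing this kernel, we obtain for every Banach space $X$
\begin{equation}\label{eq:trapezoid}
\|T_\phi\|_{\mathcal L(L^p(\T;X))}\le2\qquad\text{if }b-a\le2h,\quad p\in[1,\infty].
\end{equation}

\subsection{Sharp extrapolation}
The following notions are from \cite[Definition 2.2]{DLV}.

\begin{definition}
Let $p,q\in(1,\infty)$. The space $X$ has \emph{upper}, respectively \emph{lower},
\emph{$\ell^q(L^p)$-decompositions} if
\[
\|f\|_{L^p}\le U\Big(\sum_{I\in\cI}\|D_If\|_{L^p}^q\Big)^{1/q},
\quad\text{respectively}\quad
\Big(\sum_{I\in\cI}\|D_If\|_{L^p}^q\Big)^{1/q}\le L\|f\|_{L^p},
\]
with a constant independent of $f\in\cP(\T;X)$ and of the partition $\cI$ of $\Z$
into intervals.
\end{definition}

Lower decompositions imply that $X$ is UMD, and hence reflexive. By
\cite[Proposition 2.3]{DLV}, a UMD space has upper $\ell^q(L^p)$-decompositions if
and only if its dual has lower $\ell^{q'}(L^{p'})$-decompositions.

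For UMD spaces and any smaller value of $\theta$, the next result is
\cite[Proposition 2.6]{DLV}. To reach the endpoint we use Jones' theorem for the
scalar Hardy spaces on $\T$ (see \cite{Jo,Pi}): up to equivalent norms,
\begin{equation}\label{eq:Jones}
[H^{p_0},H^{p_1}]_\theta=H^r,\qquad p_0,p_1\in[1,\infty],\quad
\tfrac1r=\tfrac{1-\theta}{p_0}+\tfrac\theta{p_1}.
\end{equation}

\begin{theorem}[Sharp extrapolation]\label{thm:extrap}
Let $X$ be a Banach space, let $p,q,r\in(1,\infty)$ and put
$\theta=\min\{\frac pr,\frac{p'}{r'}\}$.
\begin{enumerate}[(1)]
\item\label{it:ex1} If $X$ has upper $\ell^q(L^p)$-decompositions, then it has upper
$\ell^s(L^r)$-decompositions with $s'=q'/\theta$.
\item\label{it:ex2} If $X$ has lower $\ell^q(L^p)$-decompositions, then it has lower
$\ell^{q/\theta}(L^r)$-decompositions.
\end{enumerate}
\end{theorem}

\begin{proof}
The number $\theta$ does not change when $(p,r)$ is replaced by $(p',r')$. Therefore
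\ref{it:ex2} follows from \ref{it:ex1} by duality.

For \ref{it:ex1} we may assume $r\ne p$. Put $p_0=\infty$ if $r>p$ and $p_0=1$ if
$r<p$. Then
\[
\tfrac1r=\tfrac{1-\theta}{p_0}+\tfrac\theta p,\qquad
\tfrac1s=\tfrac{1-\theta}1+\tfrac\theta q .
\]
Fix $\cI$ and $f\in\cP(\T;X)$. Below, $I$ runs over the finitely many intervals with
$D_If\ne0$. Given $I$, let $a$ and $b$ be the least and the largest element of the
spectrum of $D_If$, and put $h=(b-a+1)/3$. Let $\phi_I$ and $\psi_I$ be the
trapezoids with margin $h$ over $[a,a+h]$ and $[a,a+2h]$, respectively. Write
\[
D_If=f_I^-+f_I^+,\qquad f_I^-:=T_{\phi_I}D_If .
\]
The spectrum of $f_I^-$ lies in $[a,a+2h]$ and that of $f_I^+$ lies in $[b-2h,b]$.
By \eqref{eq:trapezoid}, $\|f_I^\pm\|_{L^r}\le3\|D_If\|_{L^r}$. It suffices to prove
\begin{equation}\label{eq:half}
\Big\|\sum_If_I^-\Big\|_{L^r}\le C\Big(\sum_I\|f_I^-\|_{L^r}^s\Big)^{1/s},
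\end{equation}
because the same argument applies to the functions $f_I^+(-\,\cdot)$ and the
reflected partition.

Let $\delta>0$ and let $O_I$ be a scalar outer function with
$|O_I|=\|f_I^-(\cdot)\|_X+\delta$ on $\T$. Then $O_I$ and $1/O_I$ belong to
$H^\infty$. For scalar functions $g_I\in H^1$ define
\[
\Phi\big((g_I)_I\big):=\sum_IT_{\psi_I}\big(g_If_I^-/O_I\big).
\]
The spectrum of $g_If_I^-/O_I$ lies in $[a,\infty)$, and $\psi_I$ vanishes on
$[b+1,\infty)$. Thus the term with index $I$ is a trigonometric polynomial with
spectrum in $I$. By \eqref{eq:trapezoid}, its norm in $L^t(\T;X)$ is at most
$2\|g_I\|_{H^t}$ for every $t\in[1,\infty]$. The triangle inequality and the
assumption on $X$ show that
\[
\Phi:\ell^1(H^{p_0})\to L^{p_0}(\T;X)\qquad\text{and}\qquad
\Phi:\ell^q(H^p)\to L^p(\T;X)
\]
have norms at most $2$ and $2U$. By \cite[Theorem 2.2.6]{HNVW} and \eqref{eq:Jones},
$\Phi$ maps $\ell^s(H^r)$ to $L^r(\T;X)$ with norm at most $C_{p,r}U^\theta$. Since
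$\Phi((O_I)_I)=\sum_If_I^-$, letting $\delta\to0$ gives \eqref{eq:half}.
\end{proof}

By Plancherel's theorem, $\CC$ has lower $\ell^2(L^2)$-decompositions. For
$r\in(1,2]$ we have $\theta=2/r'$, so $\CC$ has lower
$\ell^{r'}(L^r)$-decompositions. This completes the proof of Theorem
\ref{thm:intro2}.

\section{A Construction of UMD Spaces}\label{sec:construction}

From now on $C$ denotes an absolute constant, which may change from line to line.

\subsection{Martingale transforms}
Equip $\Omega=\{-1,1\}^K$ with the uniform probability. For $0\le l\le K$ let $\E_l$
be the conditional expectation given the first $l$ coordinates. Note that
\begin{equation}\label{eq:doubling}
\E_l\varphi\le2\,\E_{l-1}\varphi,\qquad\varphi\ge0 .
\end{equation}
For signs $\epsilon\in\{-1,1\}^K$ put
$S_\epsilon:=\sum_{l=1}^K\epsilon_l(\E_l-\E_{l-1})$, and define
\[
\beta(X):=\sup_{K,\epsilon}\|S_\epsilon\|_{\mathcal L(L^2(\Omega;X))}.
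\]
The space $X$ is UMD if and only if $\beta(X)<\infty$
\cite[Theorem 4.2.5]{HNVW}. It is immediate that $\beta(X^*)=\beta(X)$, that
$\beta(H)\le1$ for a Hilbert space $H$, and that $\beta$ of an $\ell^2$-direct sum is
the supremum of $\beta$ over the summands.

We will use Burkholder's inequality \cite{Bu88}: if $q\in[2,\infty)$,
$\varphi:\Omega\to\CC$, and $(w_l)$ is predictable with $|w_l|\le1$, then
\begin{equation}\label{eq:Burkholder}
\Big\|\sum_{l=1}^Kw_l(\E_l-\E_{l-1})\varphi\Big\|_{L^{q'}(\Omega)}
\le(q-1)\|\varphi\|_{L^{q'}(\Omega)} .
\end{equation}
It is enough to test the UMD property on bounded functions. This follows from the
good-$\lambda$ method of \cite{Bu81}, and we include the proof in the appendix.

\begin{lemma}\label{lem:bounded}
Let $\kappa\ge1$. Suppose that
$\E\|S_\epsilon f\|_X\le\kappa\|f\|_{L^\infty(\Omega;X)}$ for all $K$, $\epsilon$ and
$f:\Omega\to X$. Then $\beta(X)\le200\kappa$.
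\end{lemma}

\subsection{Renorming}
For a finite set $\cA$ and $k\ge1$ we put
\[
\|\mu\|_{(k)}:=\max\{\|\mu\|_{\ell^1},\,k\|\mu\|_{\ell^\infty}\},\qquad\mu\in\CC^{\cA}.
\]
Typical vectors of norm one are signed averages over at least $k$ points.

In the next proposition we enlarge the unit ball of a space by the image of a ball
close to that of $\ell^1$, without losing control of the UMD constant. The proof
applies a decomposition of Gundy type \cite{Gu} to each coordinate separately. It is
in the spirit of Bourgain's use of Calder\'on--Zygmund decompositions in
interpolation theory \cite{Bo92}. Sums of $\ell^1$ and a Hilbert space also appear,
for a different purpose, in the examples of Lorist and van Neerven \cite{LvN}.

\begin{proposition}\label{prop:renorm}
Let $q\in[2,\infty)$ and $k\ge1$. Let $(u_x)_{x\in\cA}$ be a finite family in a
finite-dimensional Banach space $W$, and suppose that
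$u(\mu):=\sum_x\mu_xu_x$ satisfies
\begin{equation}\label{eq:flat}
\|u(\mu)\|_W\le\|\mu\|_{(k)},\qquad\mu\in\CC^{\cA}.
\end{equation}
Then there is a Banach space $X$, equal to $W$ as a vector space, such that
\begin{enumerate}[(1)]
\item\label{it:r1} $\|u_x\|_X\le k^{1/q}$ for all $x\in\cA$;
\item\label{it:r2} $\|v\|_{X^*}\le\max\{\|v\|_{W^*},\max_x|\langle u_x,v\rangle|\}$
for all $v\in W^*$;
\item\label{it:r3} $\beta(X)\le C(\beta(W)+q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\|\mu\|_F:=\max\{\|\mu\|_{\ell^1},k^{1/q}\|\mu\|_{\ell^{q'}}\}$ and
\[
\|z\|_X:=\min\{\|w\|_W+\|\mu\|_F:\ z=w+u(\mu)\}.
\]
Properties \ref{it:r1} and \ref{it:r2} follow directly from this definition.

For \ref{it:r3}, let $f:\Omega\to X$ satisfy $\|f\|_X\le1$ everywhere, and fix the
signs $\epsilon$. By Lemma \ref{lem:bounded} it suffices to show that
\begin{equation}\label{eq:goal}
\E\|S_\epsilon f\|_X\le4\beta(W)+2q .
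\end{equation}
Write $f=w+u(\mu)$, where $\|w\|_W\le1$ and $\|\mu\|_F\le1$ everywhere on $\Omega$.
For each $x\in\cA$ define the stopping times
\[
\tau_x:=\min\{0\le l\le K:\ \E_l|\mu_x|>1/k\},\qquad\sigma_x:=\tau_x\wedge K,
\]
with $\min\emptyset=\infty$. The event $\{\tau_x>0\}$ is either $\Omega$ or
$\emptyset$. Put
\[
\mu_x^\flat:=\one_{\{\tau_x>0\}}\E_{\sigma_x}\mu_x,\qquad
\nu_x:=S_\epsilon(\mu_x-\mu_x^\flat)
=\sum_{l=1}^K\epsilon_l\one_{\{\tau_x<l\}}(\E_l-\E_{l-1})\mu_x .
\]
Then
\begin{equation}\label{eq:split}
S_\epsilon f=S_\epsilon\big(w+u(\mu^\flat)\big)+u(\nu).
\end{equation}

\emph{The stopped part.} By \eqref{eq:doubling} we have
$\|\mu^\flat\|_{\ell^\infty}\le2/k$. Moreover,
\[
\|\mu^\flat\|_{\ell^1}\le Z:=\sum_x\E_{\sigma_x}|\mu_x|=\sum_{l=0}^K\E_lh_l,
\qquad h_l:=\sum_x\one_{\{\sigma_x=l\}}|\mu_x| .
\]
Since $\sum_lh_l=\|\mu\|_{\ell^1}\le1$, Doob's inequality gives, for $\varphi\ge0$,
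\[
\E(Z\varphi)=\sum_l\E(h_l\,\E_l\varphi)\le\E\max_l\E_l\varphi\le2\|\varphi\|_{L^2}.
\]
Hence $\|Z\|_{L^2}\le2$, and so $\E\|\mu^\flat\|_{(k)}^2\le8$. Using \eqref{eq:flat}
and $\|\cdot\|_X\le\|\cdot\|_W$, we find
\begin{equation}\label{eq:part1}
\E\big\|S_\epsilon\big(w+u(\mu^\flat)\big)\big\|_X
\le(1+\sqrt8)\beta(W)\le4\beta(W).
\end{equation}

\emph{The remaining part.} The vector $\nu$ is supported on the random set
$\Sigma:=\{x:\tau_x<\infty\}$. By Doob's weak type inequality,
\[
\E\,\#\Sigma=\sum_x\PP\big(\max_l\E_l|\mu_x|>1/k\big)\le k\sum_x\E|\mu_x|\le k .
\]
Applying \eqref{eq:Burkholder} to each coordinate, we get
\[
\big(\E\|\nu\|_{\ell^{q'}}^{q'}\big)^{1/q'}
\le(q-1)\big(\E\|\mu\|_{\ell^{q'}}^{q'}\big)^{1/q'}\le q\,k^{-1/q}.
\]
By H\"older's inequality on $\Omega\times\cA$,
\[
\E\|\nu\|_{\ell^1}\le(\E\,\#\Sigma)^{1/q}
\big(\E\|\nu\|_{\ell^{q'}}^{q'}\big)^{1/q'}\le q .
\]
Therefore $\E\|u(\nu)\|_X\le\E\|\nu\|_F\le2q$. Together with \eqref{eq:split} and
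\eqref{eq:part1}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Factorization of Gram matrices}
We now apply Proposition \ref{prop:renorm} twice, first to a space and then to its
dual.

\begin{theorem}\label{thm:factor}
Let $q\in[2,\infty)$, $k\ge1$ and $\rho>0$. Let $H$ be a finite-dimensional Hilbert
space, and let $(u_x)_{x\in\cA}$ and $(v_y)_{y\in\cA}$ be finite families in $H$ and
$H^*$, respectively. Suppose that for all $x,y\in\cA$ and $\mu\in\CC^{\cA}$,
\[
|\langle u_x,v_y\rangle|\le\rho,\qquad
\Big\|\sum_x\mu_xu_x\Big\|_H^2\le\rho\|\mu\|_{(k)}^2,\qquad
\Big\|\sum_y\mu_yv_y\Big\|_{H^*}^2\le\rho\|\mu\|_{(k)}^2 .
\]
Then there is a Banach space $Y$, equal to $H$ as a vector space, such that
\[
\beta(Y)\le Cq,\qquad\|u_x\|_Y\le k^{1/q}\sqrt\rho,\qquad
\|v_y\|_{Y^*}\le k^{1/q}\sqrt\rho,\qquad x,y\in\cA.
\]
\end{theorem}

\begin{proof}
By scaling we may assume $\rho=1$. Proposition \ref{prop:renorm}, applied to $W=H$
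and $(u_x)$, gives a space $X_1$ with $\beta(X_1)\le Cq$ and
$\|u_x\|_{X_1}\le k^{1/q}$. By property \ref{it:r2},
\[
\Big\|\sum_y\mu_yv_y\Big\|_{X_1^*}
\le\max\{\|\mu\|_{(k)},\|\mu\|_{\ell^1}\}=\|\mu\|_{(k)} .
\]
So the proposition also applies to $W=X_1^*$ and $(v_y)$. It gives a space $X_2$ with
$\beta(X_2)\le Cq$, $\|v_y\|_{X_2}\le k^{1/q}$ and
\[
\|u_x\|_{X_2^*}\le\max\{\|u_x\|_{X_1},1\}\le k^{1/q}.
\]
Take $Y=X_2^*$.
\end{proof}

\section{Main Results on UMD Banach Spaces}\label{sec:main}

\subsection{Statement of the results}
We prove a more precise form of Theorem \ref{thm:intro}, in which one family of
examples serves a whole interpolation scale. For an interpolation couple $(Y,H)$ we
write $X_\theta:=[Y,H]_\theta$ if $\theta\in(0,1)$, and $X_0:=Y$. If $Y$ is UMD and
$H$ is a Hilbert space, then each $X_\theta$ is UMD.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,\frac23)$. There are a separable UMD space $Y$ and a Hilbert space
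$H$, forming an interpolation couple, and an integer $N_0$ with the following
property. For every $N\ge N_0$ there are a union $E_N\subseteq\Z$ of at most $N$
finite intervals and a nonzero $f_N\in\cP(\T;Y\cap H)$ such that
\[
\|D_{E_N}f_N\|_{L^1(\T;X_\theta)}\ge\tfrac18\,N^{(\frac23-\eps)(1-\theta)}\,
\|f_N\|_{L^\infty(\T;X_\theta)},\qquad\theta\in[0,1).
\]
\end{theorem}

Taking $\eps$ and $\theta>0$ small gives the first part of Theorem \ref{thm:intro}.
The second part is contained in the next corollary.

\begin{corollary}[Multipliers]\label{cor:mult}
Let $\theta\in[0,1)$ and $\frac1s<\frac23(1-\theta)$. There are a UMD space $Y$, a
Hilbert space $H$ and a scalar sequence $m\in V^s$ such that $T_m$ is not bounded
from $L^\infty(\T;X_\theta)$ to $L^1(\T;X_\theta)$. In particular, $m$ is not a
Fourier multiplier on $L^p(\T;X_\theta)$ for any $p\in[1,\infty]$.
\end{corollary}

\begin{proof}
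Choose $\eps$ and $\gamma$ with
$\frac1s<\gamma<\alpha:=(\frac23-\eps)(1-\theta)$, and apply Theorem \ref{thm:main}.
Let $N$ run over the powers of two with $N\ge N_0$. Choose integers $t_N$ such that
the finite sets $t_N+(E_N\cup\operatorname{supp}\widehat{f_N})$ are pairwise
disjoint, and put
\[
m:=\sum_NN^{-\gamma}\one_{t_N+E_N}.
\]
By \eqref{eq:varE}, $\|m\|_{V^s}\le3\sum_NN^{1/s-\gamma}<\infty$. On the other hand,
$T_m(e_{t_N}f_N)=N^{-\gamma}e_{t_N}D_{E_N}f_N$, so that
\[
\|T_m(e_{t_N}f_N)\|_{L^1(\T;X_\theta)}
\ge\tfrac18N^{\alpha-\gamma}\|e_{t_N}f_N\|_{L^\infty(\T;X_\theta)} .\qedhere
\]
\end{proof}

\begin{remark}
The function $\xi\mapsto m_{\lfloor\xi+1/2\rfloor}$ has bounded $s$-variation on $\R$
and is continuous at the integers. By de Leeuw's transference theorem
\cite[Section 5.7]{HNVW}, it is not a Fourier multiplier on $L^p(\R;X_\theta)$ for
any $p\in(1,\infty)$.
\end{remark}

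Let $A$ be an invertible operator with $\sup_{l\in\Z}\|A^l\|<\infty$, and put
$P(A):=\sum_l\widehat P(l)A^l$ for $P\in\cP(\T;\CC)$. On an intermediate UMD space,
Berkson and Gillespie \cite{BG} proved that for some $s>1$ depending on the space,
\begin{equation}\label{eq:calculus}
\|P(A)\|\le C_A\|P\|_{V^s(\T)},\qquad P\in\cP(\T;\CC).
\end{equation}
Here the variation is taken over one period. On reflexive $L^p$-spaces one can take
$s=2$, by \cite{CRS} and transference. This is not possible in general.

\begin{corollary}[Functional calculus]\label{cor:isometry}
For every $s>\frac32$ there is an invertible isometry $A$ on an intermediate UMD
space for which \eqref{eq:calculus} fails.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $\eps,\theta>0$ so small that
$\alpha:=(\frac23-\eps)(1-\theta)>\frac1s$. The space $L^2(\T;X_\theta)$ is
$\theta$-intermediate. On this space let $Af=f(\cdot+a)$ with $a$ irrational. Then
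$P(A)$ has the symbol $(P(\xi a))_{\xi\in\Z}$.

Fix $N\ge N_0$, and let $[-M,M]$ contain $E_N$ and the spectrum of $f_N$, where
$M\ge1$. Choose an integer $l\ge1$ such that the fractional part $b$ of $la$ lies in
$(0,\frac1{4M})$. Let $\varphi$ be the indicator function of
$\bigcup_{\xi\in E_N}[\xi b-\frac b2,\xi b+\frac b2)\subseteq\T$, a union of at most
$N$ arcs. The Fej\'er means $P_j$ of $\varphi$ are averages of translates of
$\varphi$, so $\|P_j\|_{V^s(\T)}\le3N^{1/s}$. Also $P_j(\xi b)\to\one_{E_N}(\xi)$ for
$|\xi|\le M$. Hence
\[
P_j(A)[f_N(l\,\cdot)]\to(D_{E_N}f_N)(l\,\cdot),
\]
and so $\sup_j\|P_j(A)\|\ge N^\alpha/8$. This contradicts \eqref{eq:calculus} for
large $N$.
\end{proof}

\subsection{A preparatory lemma}
Let $\Z_M=\Z/M\Z$ and $\omega=\mathrm e^{2\pi i/M}$. For $\mu\in\CC^{\Z_M}$ we write
\[
\widetilde\mu(\xi):=\sum_{x\in\Z_M}\mu_x\omega^{\xi x},\qquad\xi\in\Z_M .
\]

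\begin{lemma}\label{lem:random}
Let $n\ge25$ and $M\ge10n^2$ be integers, and put $R:=\lfloor M/(10n^2)\rfloor$.
There are $\xi_1,\dots,\xi_n\in\Z_M$ such that
\begin{enumerate}[(1)]
\item\label{it:sep} the elements $\xi_j+\eta$ with $1\le j\le n$ and $|\eta|\le R$
are distinct in $\Z_M$;
\item\label{it:coh} $\big|\sum_{j=1}^n\omega^{\xi_jz}\big|\le C\sqrt{n\log M}$ for
all $z\in\Z_M\setminus\{0\}$;
\item\label{it:rip}
$\sum_{j=1}^n|\widetilde\mu(\xi_j)|^2\le C\log n\,\log M\;\|\mu\|_{(n^4)}^2$ for all
$\mu\in\CC^{\Z_M}$.
\end{enumerate}
\end{lemma}

Property \ref{it:rip} is a one-sided restricted isometry estimate. With a higher
power of $\log n$, which would be enough here, it follows from the theorem of
Rudelson and Vershynin \cite{RV}. The appendix contains a short direct proof by
Maurey's sampling method, which is also an ingredient of \cite{RV}.

\subsection{Proof of Theorem \ref{thm:main}}

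\begin{proof}
Put $q:=16/\eps$. Let $N$ be large, $n:=N-1$ and $M:=\lceil\exp(n^{1/3})\rceil$. Take
$R$ and $\xi_1,\dots,\xi_n$ from Lemma \ref{lem:random}, and put
$J:=\sum_{\eta=1}^R1/\eta$. For large $N$,
\begin{equation}\label{eq:J}
\tfrac12n^{1/3}\le J\le\log M\le2n^{1/3}.
\end{equation}
Let $E_N$ be the set of integers in $(-M/2,M/2]$ which are congruent modulo $M$ to
some $\xi_j+\eta$ with $1\le j\le n$ and $1\le\eta\le R$. It comes from $n$ disjoint
arcs in $\Z_M$, so it is a union of at most $n+1=N$ intervals.

\medskip
\emph{Step 1: the Gram matrix.} Let $H_N$ be the space $\ell^2$ over the pairs
$(j,\eta)$ with $1\le j\le n$ and $1\le|\eta|\le R$. We identify $H_N^*$ with $H_N$
through the bilinear pairing. For $x,y\in\Z_M$ define
\[
u_x:=\Big(\frac{\omega^{(\xi_j+\eta)x}}{\sqrt{|\eta|}}\Big)_{j,\eta}\in H_N,\qquad
v_y:=\Big(\frac{\operatorname{sgn}(\eta)\,\omega^{-(\xi_j+\eta)y}}{\sqrt{|\eta|}}
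\Big)_{j,\eta}\in H_N^* .
\]
Then
\begin{equation}\label{eq:Hnorm}
\|u_x\|_{H_N}=\|v_y\|_{H_N^*}=\sqrt{2nJ},
\end{equation}
and $\langle u_x,v_y\rangle=\Gamma(x-y)$, where
\begin{equation}\label{eq:Gamma}
\Gamma(z):=\sum_{j,\eta}\frac{\omega^{(\xi_j+\eta)z}}{\eta}
=2i\Big(\sum_{j=1}^n\omega^{\xi_jz}\Big)\sum_{\eta=1}^R\frac{\sin(2\pi\eta z/M)}\eta .
\end{equation}

\medskip
\emph{Step 2: renorming.} We verify the assumptions of Theorem \ref{thm:factor} with
$k=n^4$. The last sum in \eqref{eq:Gamma} vanishes at $z=0$. It is a partial sum of
the Fourier series of the sawtooth function, so it is bounded by an absolute
constant. Lemma \ref{lem:random}\ref{it:coh} and \eqref{eq:J} therefore give
\[
|\langle u_x,v_y\rangle|\le C\sqrt{n\log M}\le Cn^{2/3},\qquad x,y\in\Z_M .
\]
The norm $\|\cdot\|_{(k)}$ does not change when $\mu_x$ is replaced by
$\mu_x\omega^{\eta x}$. Applying Lemma \ref{lem:random}\ref{it:rip} for each $\eta$,
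we obtain
\begin{align*}
\Big\|\sum_x\mu_xu_x\Big\|_{H_N}^2
&=\sum_{1\le|\eta|\le R}\frac1{|\eta|}\sum_{j=1}^n
\Big|\sum_x\mu_x\omega^{\eta x}\omega^{\xi_jx}\Big|^2\\
&\le CJ\log n\,\log M\,\|\mu\|_{(k)}^2\le Cn^{2/3}\log n\,\|\mu\|_{(k)}^2 .
\end{align*}
By complex conjugation the same estimate holds for $(v_y)$. Thus Theorem
\ref{thm:factor} applies with $\rho:=Cn^{2/3}\log n$. It gives a renorming $Y_N$ of
$H_N$ with
\begin{equation}\label{eq:Ynorm}
\beta(Y_N)\le Cq,\qquad\|u_x\|_{Y_N}\le n^{4/q}\sqrt\rho,\qquad
\|v_y\|_{Y_N^*}\le n^{4/q}\sqrt\rho .
\end{equation}
By \eqref{eq:J} and the choice of $q$, we can fix $N_0$ such that for $N\ge N_0$ all
of the above holds and
\begin{equation}\label{eq:ratio}
\frac{2nJ}{n^{8/q}\rho}\ge\frac{n^{\frac23-\frac\eps2}}{C\log n}\ge N^{\frac23-\eps}.
\end{equation}

\medskip
\emph{Step 3: the spaces.} Let $Y$ and $H$ be the $\ell^2$-direct sums of the spaces
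$Y_N$ and $H_N$ over $N\ge N_0$. Both embed continuously into $\prod_NH_N$, so they
form an interpolation couple. Since $\beta(Y)\le Cq$, the space $Y$ is UMD.

Fix $N\ge N_0$. We regard $u_x$ as an element of $Y\cap H$, and $v_y$ as a functional
on $Y+H$ which acts on the $N$-th coordinate. Interpolating \eqref{eq:Hnorm} and
\eqref{eq:Ynorm}, we obtain for $\theta\in[0,1)$
\begin{equation}\label{eq:Xnorm}
\|u_x\|_{X_\theta}^2\le B,\qquad\|v_y\|_{X_\theta^*}^2\le B,\qquad
B:=(n^{8/q}\rho)^{1-\theta}(2nJ)^\theta .
\end{equation}

\medskip
\emph{Step 4: the test functions.} Let $F$ be the Fej\'er kernel with
$\widehat F(\xi)=(1-|\xi|/M)_+$, and put
\[
f_N(t):=\frac1M\sum_{x\in\Z_M}F\big(t-\tfrac xM\big)u_x,\qquad
g_N(t):=\frac1M\sum_{y\in\Z_M}F\big(t-\tfrac yM\big)v_y .
\]
We have $F\ge0$ and $\frac1M\sum_xF(t-\frac xM)=1$. So $f_N(t)$ and $g_N(t)$ are
convex combinations of the $u_x$ and the $v_y$, respectively, and \eqref{eq:Xnorm}
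gives
\[
\|f_N\|_{L^\infty(\T;X_\theta)}\,\|g_N\|_{L^\infty(\T;X_\theta^*)}\le B .
\]
Let $\xi\in E_N$ be congruent to $\xi_j+\eta$ with $1\le\eta\le R$. By
\eqref{eq:Gamma}, Lemma \ref{lem:random}\ref{it:sep} and $|\xi|\le M/2$,
\[
\big\langle\widehat{f_N}(\xi),\widehat{g_N}(-\xi)\big\rangle
=\frac{\widehat F(\xi)^2}{M^2}\sum_{x,y}\Gamma(x-y)\,\omega^{-\xi(x-y)}
=\frac{\widehat F(\xi)^2}\eta\ge\frac1{4\eta}.
\]
Summing over $\xi\in E_N$, we find
\[
\int_\T\langle D_{E_N}f_N,g_N\rangle\,\mathrm dt\ge\frac{nJ}4 .
\]
In particular $f_N\ne0$, and
\[
\frac{\|D_{E_N}f_N\|_{L^1(\T;X_\theta)}}{\|f_N\|_{L^\infty(\T;X_\theta)}}
\ge\frac{nJ}{4B}=\frac18\Big(\frac{2nJ}{n^{8/q}\rho}\Big)^{1-\theta}.
\]
The theorem now follows from \eqref{eq:ratio}.
\end{proof}

\begin{remark}
The sets $E_N$ have to be very long. Let $E\subseteq[-M,M]$ be a union of $N$
intervals, with $M\ge2$, and let $G=\sum_{\xi\in E}e_\xi$. Then
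$\|(1-e_h)G\|_{L^2}^2\le2Nh$ for integers $h\ge1$. By the Cauchy--Schwarz inequality,
the integral of $|G|$ over $\frac1{4h}\le|t|\le\frac1{2h}$ is at most $\sqrt N$.
Summing over dyadic $h$, as in the classical argument of Bernstein and Zygmund, gives
$\|D_E\|\le\|G\|_{L^1}\le C\sqrt N\log M$ for every Banach space. Growth of order
$N^{1/2+\delta}$ therefore requires $\log M\gtrsim N^\delta$.
\end{remark}

\section{Open problems}\label{sec:open}

In the proof of Theorem \ref{thm:main}, the choice $\log M\approx n^{1/3}$ balances
two quantities. The entries of the Gram matrix have size $\sqrt{n\log M}$, and the
squared norms of the averages have size about $(\log M)^2$. We have no reason to
believe that the resulting exponent is optimal.

\begin{problem}
Let $s_0$ be the supremum of all $s$ such that every scalar $m\in V^s$ is a Fourier
multiplier on $L^2(\T;X)$ for every UMD space $X$. By Theorem \ref{thm:intro},
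$s_0\le\frac32$. What is $s_0$? Does it change if only intermediate UMD spaces are
considered?
\end{problem}

Proposition \ref{prop:renorm} does not respect any lattice structure.

\begin{problem}
Does \eqref{eq:CRS} hold on $L^p(\T;X)$ for every UMD Banach function space $X$?
\end{problem}

\appendix
\section{Technical estimates}

\begin{proof}[Proof of Lemma \ref{lem:bounded}]
Fix $f$ and $\epsilon$. Put $g_l=\E_lS_\epsilon f$, $g^*=\max_l\|g_l\|$ and
$f^*=\max_l\E_l\|f\|$. Let $\delta=1/(32\kappa)$ and $\lambda>0$, and define
\[
\sigma:=\min\{l:\|g_l\|>\lambda\},\qquad\tau:=\min\{l:\E_l\|f\|>\delta\lambda\}.
\]
The set $\{\sigma<\tau\}$ is a disjoint union of subcubes $Q$, each obtained by
fixing the first $\sigma$ coordinates. On such a $Q$ we have
$\|\E_{\tau\wedge K}f\|\le2\delta\lambda$ by \eqref{eq:doubling}. The transform of
this function with respect to the remaining coordinates is
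$g_{\tau\wedge K}-g_\sigma$. By assumption, the mean of
$\|g_{\tau\wedge K}-g_\sigma\|$ over $Q$ is at most $2\kappa\delta\lambda$.

On the set $\{g^*>2\lambda,\,f^*\le\delta\lambda\}$ we have $\sigma<\tau=\infty$ and
$\|g_\sigma\|\le\lambda+2\delta\lambda$. On this set, therefore,
$\max_{l\ge\sigma}\|g_{\tau\wedge l}-g_\sigma\|>\lambda/2$. Doob's weak type
inequality on each $Q$ gives
\[
\PP(g^*>2\lambda,\,f^*\le\delta\lambda)\le4\kappa\delta\,\PP(\sigma<\tau)
\le\tfrac18\PP(g^*>\lambda).
\]
Integrating against $2\lambda\,\mathrm d\lambda$, we get
$\frac14\|g^*\|_{L^2}^2\le\frac18\|g^*\|_{L^2}^2+\delta^{-2}\|f^*\|_{L^2}^2$. Since
$\|f^*\|_{L^2}\le2\|f\|_{L^2}$, this yields
$\|g^*\|_{L^2}\le200\kappa\|f\|_{L^2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:random}]
We use Hoeffding's inequality in the following form. If $Z_1,\dots,Z_t$ are
independent complex random variables with $|Z_j|\le b$, then
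\begin{equation}\label{eq:Hoeffding}
\PP\Big(\Big|\sum_{j=1}^t(Z_j-\E Z_j)\Big|>\lambda\Big)
\le4\exp\Big(-\frac{\lambda^2}{4tb^2}\Big).
\end{equation}
Choose $\xi_1,\dots,\xi_n$ independently and uniformly in $\Z_M$. We show that each
of the three properties fails with probability at most $\frac14$.

Property \ref{it:sep} fails with probability at most
$\binom n2\frac{4R+1}M\le\frac14$. For $z\ne0$ the variables $\omega^{\xi_jz}$ have
mean zero. So the claim for \ref{it:coh} follows from \eqref{eq:Hoeffding} with
$\lambda^2=4n\log(16M)$ and a union bound over $z$.

For \ref{it:rip}, let $\delta$ run over the powers of two in $[1/n,1]$, and put
\[
t_\delta:=\lceil1024\,\delta^{-2}\log n\rceil,\qquad
r_\delta:=\frac{4t_\delta\log(5M)}{\log n}\le C\delta^{-2}\log M .
\]
Let $\mathcal Z\subseteq\CC^{\Z_M}$ consist of $0$ and the vectors $\pm2\one_{\{x\}}$
and $\pm2i\one_{\{x\}}$ with $x\in\Z_M$. Let $\mathcal N_\delta$ be the set of all
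averages of $t_\delta$ elements of $\mathcal Z$, repetitions allowed. Then
$\#\mathcal N_\delta\le(5M)^{t_\delta}$. Call $\nu\in\mathcal N_\delta$
\emph{admissible} if the set
\[
B_{\nu,\delta}:=\{\xi\in\Z_M:\ |\widetilde\nu(\xi)|\ge3\delta/4\}
\]
has at most $5M/n^2$ elements. For admissible $\nu$, using $5/n\le n^{-1/2}$,
\[
\PP\big(\#\{j:\xi_j\in B_{\nu,\delta}\}\ge r_\delta\big)
\le\Big(n\cdot\frac5{n^2}\Big)^{\lceil r_\delta\rceil}
\le n^{-r_\delta/2}=(5M)^{-2t_\delta}.
\]
Hence, outside an event of probability at most $(1+\log_2n)/(5M)\le\frac14$,
\begin{equation}\label{eq:good}
\#\{j:\xi_j\in B_{\nu,\delta}\}<r_\delta
\quad\text{for all $\delta$ and all admissible $\nu\in\mathcal N_\delta$.}
\end{equation}

It remains to deduce \ref{it:rip} from \eqref{eq:good}. Fix the $\xi_j$, a value of
$\delta$, and $\mu$ with $\|\mu\|_{(n^4)}\le1$. Since
$\|\operatorname{Re}\mu\|_{\ell^1}+\|\operatorname{Im}\mu\|_{\ell^1}\le2$, the vector
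$\mu$ is the mean of a random element of $\mathcal Z$. Let $\nu$ be the average of
$t_\delta$ independent copies of this element. Call $\xi$ \emph{bad} if
$|\widetilde\nu(\xi)-\widetilde\mu(\xi)|>\delta/4$. By \eqref{eq:Hoeffding}, each
$\xi$ is bad with probability at most $4\exp(-t_\delta\delta^2/256)\le4n^{-4}$. Since
$4n^{-3}+4n^{-2}<1$, a union bound and Markov's inequality give a
$\nu\in\mathcal N_\delta$ for which no $\xi_j$ is bad and at most $M/n^2$ elements of
$\Z_M$ are bad.

By Plancherel's theorem, $\|\mu\|_{\ell^2}^2\le n^{-4}$ and $\delta\ge1/n$,
\[
\#\{\xi:|\widetilde\mu(\xi)|\ge\delta/2\}\le4\delta^{-2}Mn^{-4}\le4M/n^2 .
\]
Every element of $B_{\nu,\delta}$ lies in this set or is bad, so $\nu$ is admissible.
Every $\xi_j$ with $|\widetilde\mu(\xi_j)|\ge\delta$ belongs to $B_{\nu,\delta}$, so
by \eqref{eq:good} there are fewer than $r_\delta$ such indices $j$. As
$|\widetilde\mu|\le1$, summing over the dyadic levels gives
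\[
\sum_{j=1}^n|\widetilde\mu(\xi_j)|^2
\le n\Big(\frac2n\Big)^2+\sum_\delta(2\delta)^2r_\delta\le C\log n\,\log M .\qedhere
\]
\end{proof}

\end{document}
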